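# The Axial Third Family Hypercharge Model for Neutral Current $B$-Anomalies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the anomaly equations for a gauged $U(1)_F$ that leaves the light quarks uncharged, forbids their Yukawa couplings and allows those of the top, bottom and tauon. If the $Z'$ also leaves $C_{10}^\mu$ unchanged, as data suggest, anomaly cancellation forces its coupling to electrons to be purely axial. Without new chiral fermions, exactly one such assignment can give a sizeable $C_9^\mu$. For $C_9^\mu=-0.71$ it predicts $R_K=0.95$ and $R_{K^*}=0.99$, closer to the measurements than the Deformed Third Family Hypercharge Model or the $3B_3-L_e-2L_\mu$ Plan B Model. A gauged $\mathbb Z_2$ remnant protects muon flavour. We estimate the other constraints analytically and find an allowed region with $0.13\lesssim g_F\,(1\text{ TeV}/M_{Z'})\lesssim0.17$. With three right-handed neutrinos, every Plan B model is a limit of solutions whose only renormalisable charged-fermion Yukawa couplings are those of the third family. This larger class therefore fits the data at least as well as Plan B.

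## 1 Introduction

Branching ratios and angular distributions in $b\to s\mu^+\mu^-$ decays continue to disagree with Standard Model (SM) predictions. We refer to these discrepancies as the neutral current $B$-anomalies (NCBAs). Underestimated hadronic effects could be responsible [1], but we shall assume that they are not. The muon-to-electron ratios, on the other hand, have been close to unity since 2022. For $q^2\in[1.1,6]\text{ GeV}^2$, LHCb finds [2]

$$R_K=0.949\pm0.047,\qquad R_{K^*}=1.027\pm0.075, \tag{1}$$

where we have combined and symmetrised the errors.

We write the new physics contribution as

$$\mathcal L=\mathcal N\,(\bar s_L\gamma_\rho b_L)\left(C_9^\ell\,\bar\ell\gamma^\rho\ell+C_{10}^\ell\,\bar\ell\gamma^\rho\gamma_5\ell\right)+H.c.,\qquad \mathcal N=\frac{\alpha G_FV_{tb}V_{ts}^*}{\sqrt2\,\pi}\simeq-\frac1{(35\text{ TeV})^2}. \tag{2}$$

A recent global fit [3] gives

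$$C_9=-0.87\pm0.12\qquad\text{or}\qquad C_9=-0.54\pm0.14, \tag{3}$$

according to whether the bins between 6 and 8.68 GeV$^2$ are kept or dropped. When $C_{10}$ is also varied, the first data set gives $C_{10}=-0.01\pm0.14$. These fits assume lepton universality, but muon data dominate them, so we apply them to the muon coefficients.

Allanach and Davighi's Third Family Hypercharge Model (TFHM) [4] tied the NCBAs to the fermion mass spectrum. It has three attractive features:

- It is anomaly-free with only the SM chiral fermions.
- The light quarks are uncharged, which weakens the bounds from LHC searches and light meson mixing.
- The top, bottom and tauon have renormalisable Yukawa couplings, while the light quarks and the electron do not.

Its $Z'$ reaches the muon only through nearly maximal $\mu$–$\tau$ mixing. The Deformed TFHM (DTFHM) [5] avoids this by charging the muon directly, but loses the tauon Yukawa coupling.

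### 1.1 Motivation for a new deformation

Both models were designed to lower $R_{K^{(*)}}$ substantially, which Eq. (1) now disfavours. The leading replacements are the Plan B models [1, 6], which gauge

$$3B_3-X_eL_e-X_\mu L_\mu-(3-X_e-X_\mu)L_\tau \tag{4}$$

with preferred values $(X_e,X_\mu)=(1,2)$, and the kinetically mixed $B_3-L_2$ model [7]. They fit the data well. However, they need charged right-handed neutrinos, and their Higgs doublet is neutral under the new symmetry, so nothing suppresses the light quark masses.

Other relatives of the TFHM each lack one of its features. The combination $Y_3+a(L_\mu-L_\tau)/6$ keeps the tauon Yukawa coupling but is anomalous [8]. The models of Ref. [9] are anomaly-free but forbid that coupling. A footnote there proposes looking for deformations that allow it.

We find all such deformations and single out one, the Axial Third Family Hypercharge Model (ATFHM). To our knowledge it is the first model that has all three features above, needs no large lepton mixing, and explains the NCBAs consistently with Eq. (1).

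Its closest precursor is the $n=2$, $t=0$ model of Ref. [9]. That model has the same quark and muon charges but a neutral electron and tauon. Anomaly-free models with vector-like muon couplings were surveyed in Ref. [10]. Our charges necessarily belong to the general solution of the anomaly equations [11], though they lie outside the range scanned in Ref. [12]. What is new is the classification, the uniqueness result and the resulting phenomenology.

We construct the model in §2, confront an example case with data in §3 and summarise in §4. Appendix A completes the classification and establishes the relation to Plan B.

## 2 The Axial Third Family Hypercharge Model

We extend the SM by $U(1)_F$, broken by a flavon $\phi$, and initially allow any number of right-handed SM singlets $\nu_k$. Each fermion's symbol also denotes its rational $U(1)_F$ charge. The Higgs doublet $H$ has hypercharge $+1/2$ and charge $h$, and we write $q\equiv Q_3$.

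We call an assignment *natural* if the first two quark families are neutral, $h\neq0$, and the top, bottom and tauon Yukawa couplings are invariant:

$$u_3=q+h,\qquad d_3=q-h,\qquad e_3=L_3-h. \tag{5}$$

The condition $h\ne0$ is what forbids the light quark Yukawa couplings.

### 2.1 Anomaly-free deformations

The anomaly cancellation conditions are [12]

$$\begin{gathered}
\sum_i(2Q_i-u_i-d_i)=0,\qquad\sum_i(3Q_i+L_i)=0,\qquad\sum_i(Q_i+3L_i-8u_i-2d_i-6e_i)=0,\\
\sum_i(Q_i^2-L_i^2-2u_i^2+d_i^2+e_i^2)=0,\\
\sum_i(6Q_i^n+2L_i^n-3u_i^n-3d_i^n-e_i^n)=\sum_k\nu_k^n\qquad(n=1,3).
\end{gathered} \tag{6}$$

Eq. (5) solves the first. The next three become

$$\sum_iL_i=-3q,\qquad\sum_ie_i=-3q-h,\qquad\sum_i(e_i^2-L_i^2)=6qh+h^2. \tag{7}$$

Since $e_3=L_3-h$, the two linear equations say that $e_1+e_2=L_1+L_2\equiv S$ and fix $L_3$. As $h\neq0$, there is a unique rational number $a$ such that

$$e_1=L_1+ah,\qquad e_2=L_2-ah,\qquad L_3=-3q-S. \tag{8}$$

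Substituting into the quadratic equation, $q$ drops out. After division by $2h$ we are left with

$$(1+a)L_1+(1-a)L_2+a^2h=0. \tag{9}$$

The last two conditions read $\sum\nu_k=h-3q$ and $\sum\nu_k^3=\sum_i(2L_i^3-e_i^3)-18qh^2$. Applying the identity $2L^3-(L-z)^3=(L+z)^3-6Lz^2$ to each family turns them into

$$\begin{aligned}
\sum_k\nu_k&=h-3q,\\
\sum_k\nu_k^3&=(L_1-ah)^3+(L_2+ah)^3+(L_3+h)^3+6(1-a^2)h^2S.
\end{aligned} \tag{10}$$

Every step is reversible, so *a natural assignment is anomaly-free if and only if Eqs. (8)–(10) hold.*

One consequence is that the obvious response to Eq. (1) fails. Equal electron and muon charges require $a=0$. Eq. (9) then gives $S=0$, so both leptons are neutral.

We shall instead use the absence of a signal in $C_{10}^\mu$. We show in §2.4 that $C_{10}^\mu\propto h(1-a)$. It therefore vanishes exactly when $a=1$, which is also when the muon Yukawa coupling is allowed. Eqs. (8) and (9) then give

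$$L_1=-h/2,\qquad e_1=+h/2. \tag{11}$$

Thus, *whatever singlets are present, a natural model with $C_{10}^\mu=0$ couples its $U(1)_F$ gauge boson purely axially to the electron.* The electron Yukawa operator has charge $2h$ and is automatically forbidden.

Now suppose that there are no new chiral fermions, so that any singlets are neutral or come in vector-like pairs. The left-hand sides of Eq. (10) vanish. The first line gives $h=3q$, and hence $L_3+h=-S$. The first two cubes in the second line have arguments that sum to $S$, so that line factorises:

$$S\left[(L_1-ah)(L_2+ah)-2(1-a^2)h^2\right]=0. \tag{12}$$

For $a=1$ we have $L_1-h=-3h/2\neq0$. Either $L_2=-h$ or $S=0$, giving

$$(L_2,L_3)=(-h,\,h/2)\qquad\text{or}\qquad(h/2,\,-h). \tag{13}$$

These two solutions differ by exchanging the muon and tauon. The second cannot produce a sizeable $C_9^\mu$, as we show in §2.4. We conclude that *up to normalisation, exactly one natural, anomaly-free assignment without new chiral fermions has $C_{10}^\mu=0$ and can explain the NCBAs.* It is shown in Table 1, with $h=1/2$.

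| Family | $Q_i$ | $u_i$ | $d_i$ | $L_i$ | $e_i$ |
|---|---|---|---|---|---|
| 1 | 0 | 0 | 0 | $-1/4$ | $1/4$ |
| 2 | 0 | 0 | 0 | $-1/2$ | $-1$ |
| 3 | $1/6$ | $2/3$ | $-1/3$ | $1/4$ | $-1/4$ |

**Table 1.** $U(1)_F$ charges in the ATFHM. The Higgs doublet has $h=1/2$, and we choose $F_\phi=1/6$.

This uniqueness holds over all rational charges. The uniqueness argument for the DTFHM [5], by contrast, takes the charges to be integers when $Q_3=1$. Its equation $F_{e-}^2-F_{L-}^2=27$ has infinitely many other rational solutions, such as $(21/4,\,3/4)$.

### 2.2 Fermion masses and lepton flavour

The renormalisable charged-fermion Yukawa couplings are

$$-\mathcal L=Y_t\,\overline{Q}_3H^cu_3+Y_b\,\overline Q_3Hd_3+Y_\tau\,\overline L_3He_3+Y_\mu\,\overline L_2He_2+H.c. \tag{14}$$

The lepton sector is diagonal at this level, so the $Z'$ couples to muons without any mixing.

Other entries arise from operators with flavon insertions [13], each suppressed by $\epsilon=\langle\phi\rangle/\Lambda$, where $\Lambda$ is the mass of heavy vector-like messengers. Normalising each matrix to its $(3,3)$ entry, the charges give

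$$Y_u\sim\begin{pmatrix}\epsilon^3&\epsilon^3&\epsilon\\ \epsilon^3&\epsilon^3&\epsilon\\ \epsilon^4&\epsilon^4&1\end{pmatrix},\quad
Y_d\sim\begin{pmatrix}\epsilon^3&\epsilon^3&\epsilon\\ \epsilon^3&\epsilon^3&\epsilon\\ \epsilon^2&\epsilon^2&1\end{pmatrix},\quad
Y_e\sim\begin{pmatrix}\epsilon^6&0&\epsilon^3\\0&Y_\mu/Y_\tau&0\\ \epsilon^3&0&1\end{pmatrix}. \tag{15}$$

For $\epsilon\approx0.2$ this suggests the right orders of magnitude for $m_c/m_t$, $m_s/m_b$ and $m_e/m_\tau$, and for the $b$–$s$ mixing needed below. It does not explain the up and down masses or the smallness of $Y_b$, $Y_\tau$ and $Y_\mu$.

The zeros in $Y_e$ hold to all orders in $\epsilon$. The charge $12F$ is odd for the electron and tauon families and even for every other field, including $H$ and $\phi$. The gauge transformation $(-1)^{12F}$ therefore survives symmetry breaking. It forbids $\mu\to e\gamma$, $\mu\to3e$, $\mu$–$e$ conversion, $\tau\to\mu\gamma$ and $\tau\to3\mu$. Their absence had to be assumed in the DTFHM example case.

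Neutrino oscillations require this $\mathbb Z_2$ to be broken, for instance by a further scalar with odd $12F$ that couples only to heavy vector-like singlets. Muon flavour violation would then have to proceed through the neutrino Yukawa couplings. We leave the details of that sector open.

### 2.3 Masses of gauge bosons and $Z$–$Z'$ mixing

We work at tree level and neglect kinetic mixing. Let $g_F$ be the $U(1)_F$ coupling, $v=246$ GeV and $g_Z=(g^2+g'^2)^{1/2}$. Let $s_w$ and $c_w$ be the sine and cosine of the weak mixing angle, with $s_w^2=0.2315$.

The Higgs kinetic term contains $\frac12v^2(g_FhX_\rho-\frac12g_ZZ_\rho)^2$, where $X_\rho$ is the $U(1)_F$ gauge field. Integrating out $X_\rho$ gives

$$\mathcal L=-\frac{g_F^2}{2M_{Z'}^2}J_\rho J^\rho,\qquad J_\rho=\sum_\psi F_\psi\bar\psi\gamma_\rho\psi+\frac12hg_Zv^2Z_\rho. \tag{16}$$

This lowers $M_Z^2$ by the fraction

$$\delta=h^2g_F^2v^2/M_{Z'}^2. \tag{17}$$

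It also adds $\delta F_\psi/(2h)$ to each $Z$ coupling $g_\psi=T_3-s_w^2Q_{\rm em}$.

Holding $\alpha$, $G_F$ and $M_Z$ fixed rescales $g_Z$ by $1+\delta/2$ and $s_w^2c_w^2$ by $1-\delta$. Hence

$$\frac{\Delta M_W}{M_W}=\frac{c_w^2\,\delta}{2(c_w^2-s_w^2)},\qquad
\Delta g_\psi=\delta\left[\frac{g_\psi}2+\frac{s_w^2c_w^2}{c_w^2-s_w^2}\,Q_{\rm em}+\frac{F_\psi}{2h}\right]. \tag{18}$$

### 2.4 $Z'$ couplings to fermions

Rotating the left-handed down quarks to the mass basis produces a $Z'$ coupling to $\bar s_Lb_L$,

$$g_{sb}=g_F\,q\,\theta,\qquad\theta\equiv(V_{d_L})_{32}^*(V_{d_L})_{33}.$$

Through Eq. (16) the $Z$ acquires such a coupling too. Its exchange contributes at the same order as the $Z'$ [9, 14], although it was omitted in Ref. [5].

Below $M_Z$, the $Z$ equation of motion replaces $F_\psi$ in Eq. (16) by $F_\psi+2hg_\psi$. Matching to Eq. (2) gives, for lepton family $i$,

$$C_9^i=\frac K2\left[L_i+e_i-h(1-4s_w^2)\right],\qquad C_{10}^i=\frac K2\left[e_i-L_i+h\right], \tag{19}$$

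where

$$K=(35\text{ TeV})^2\,g_Fg_{sb}/M_{Z'}^2.$$

The bracket in $C_{10}^i$ is the charge of that lepton's Yukawa operator. For the muon it equals $h(1-a)$, as claimed in §2.1. Inserting Table 1,

$$C_9^\mu=-c_w^2K,\qquad C_{10}^\mu=0,\qquad C_9^e=-\tfrac14(1-4s_w^2)K,\qquad C_{10}^e=\tfrac12K. \tag{20}$$

The second solution in Eq. (13) has the same electron coefficients, but $C_9^\mu=C_9^e\simeq-0.02K$. Eqs. (1) and (21) then restrict it to $|C_9^\mu|\lesssim0.03$, so it cannot explain the NCBAs.

### 2.5 Example case

As in Refs. [7, 9], we take $V_{d_L}$ to be a real rotation of the second and third families, and $V_{u_L}=V_{d_L}V^\dagger$, where $V$ is the CKM matrix. The right-handed and charged lepton rotations are trivial. These choices are assumptions, and only the absence of muon mixing follows from the symmetry. We call this case the ATFHMeg.

A negative $C_9^\mu$ requires $\theta>0$. We shall need $\theta\approx0.2$, comparable in size to the best-fit angle of Ref. [7]. Then $|V_{cb}|$ is the difference of two angles each five to six times larger. In this one respect the model is less natural than the DTFHM.

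The cancellation can be traded for two charged right-handed neutrinos. For $a=1$, the charges $\nu=(L_1-h,\,L_2+h,\,L_3+h)$ solve Eq. (10) for any $q$, and $\nu_2=0$ when $L_2=-h$. Choosing $q=-5/6$ gives nearly the same $K$ with $V_{d_L}=V$. We shall not study that variant further.

## 3 Phenomenology of the Example Case

The low-energy predictions depend only on $g_F/M_{Z'}$ and $\theta$. We illustrate them at the example point

$$g_F/M_{Z'}=0.15\text{ TeV}^{-1},\qquad\theta=0.2,$$

for which $K=0.92$ and $\delta=3.4\times10^{-4}$.

### 3.1 NCBAs

At this point $C_9^\mu=-0.71$, within $1.4\sigma$ of both values in Eq. (3). Since $C_{10}^\mu=0$, the $B_s\to\mu^+\mu^-$ rate is that of the SM. In fact, all $b\to s\mu^+\mu^-$ predictions coincide with those of a Plan B model with the same $C_9^\mu$.

For the ratios we use the linearised expressions of Ref. [15],

$$\begin{aligned}
R_K&\simeq1+0.230\,(C_9^\mu-C_9^e)-0.233\,(C_{10}^\mu-C_{10}^e),\\
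R_{K^*}&\simeq1+0.20\,(C_9^\mu-C_9^e)-0.27\,(C_{10}^\mu-C_{10}^e).
\end{aligned} \tag{21}$$

The errors quoted there are at most 0.01 on each coefficient. Eq. (20) gives $R_K\simeq1-0.056K$ and $R_{K^*}\simeq1-0.015K$.

The ratios stay near unity because $C_{10}^e>0$ depletes the electron modes almost as much as $C_9^\mu<0$ depletes the muon modes. Half of $C_{10}^e$ comes from $Z$ exchange and half from the axial charge in Eq. (11). Their size relative to $C_9^\mu$ is fixed by anomaly cancellation, with no adjustable parameter. Table 2 compares the models.

| Model | $(R_K-1)/C_9^\mu$ | $(R_{K^*}-1)/C_9^\mu$ | $R_K$ | $R_{K^*}$ | $\chi^2$ |
|---|---|---|---|---|---|
| SM | – | – | 1 | 1 | 1.3 |
| DTFHM | 0.262 | 0.236 | 0.81 | 0.83 | 15 |
| $3B_3-L_e-2L_\mu$ | 0.115 | 0.100 | 0.92 | 0.93 | 2.1 |
| ATFHM | 0.073 | 0.020 | 0.95 | 0.99 | 0.3 |

**Table 2.** Predictions from Eqs. (19) and (21), with $C_9^\mu=-0.71$ in each $Z'$ model. The $\chi^2$ refers only to the two measurements in Eq. (1), treated as independent. A lepton-universal Plan B model reproduces the SM row.

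The model's distinctive prediction is $C_9^e\approx0$ with $C_{10}^e\approx-0.65\,C_9^\mu$. The $B\to K^*e^+e^-$ angular distribution agrees overall with the SM, but it shows two $2\sigma$ deviations that are consistent with a negative $C_9^e$ [16]. We do not expect the ATFHM to relieve them, and more precise data will be a sharp test.

### 3.2 $Z'$ width

A Weyl fermion of charge $F$ contributes $g_F^2F^2M_{Z'}/(24\pi)$ to the width. The $W^+W^-$ and $Z$–Higgs channels together contribute like one Weyl fermion of charge $h$. The squared charges sum to $95/24$, so

$$\Gamma/M_{Z'}=0.052\,g_F^2. \tag{22}$$

Neglecting quark mixing, the branching ratios are 36% into tops, 32% into muons, 11% into bottoms, 9% into neutrinos, 6% into bosons, and 3% each into electrons and tauons. At the example point, $\Gamma/M_{Z'}<0.3$ requires $M_{Z'}<16$ TeV.

### 3.3 Neutral meson mixing

We adopt the $B_s$ mixing bound used for the DTFHM [5, 17],

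$$|g_{sb}|/M_{Z'}\le1/(194\text{ TeV}). \tag{23}$$

The example point has $1/(200\text{ TeV})$. The expression in Ref. [7] evaluates to

$$\Delta M_s/\Delta M_s^{\rm SM}\simeq1+(72\text{ TeV})^2g_{sb}^2/M_{Z'}^2.$$

Our point thus raises $\Delta M_s$ by 13%, compared with about 10% at the best-fit point of that reference.

The shift that can be tolerated depends on $|V_{cb}|$, and recent predictions based on its inclusive value would tighten Eq. (23). The attainable $|C_9^\mu|$ scales as the square root of the allowed shift. A small right-handed $b$–$s$ coupling can relax the bound [18], but we have not used one.

There is no tree-level contribution to kaon or $B_d$ mixing. In the up sector, the third-family doublet has components $0.047-0.003i$ along $u_L$ and $0.24$ along $c_L$. The coefficient of $(\bar c_L\gamma_\rho u_L)^2$ is then $4\times10^{-8}\text{ TeV}^{-2}$ in magnitude, with an imaginary part of $6\times10^{-9}\text{ TeV}^{-2}$.

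Both are more than ten times below the $D$ mixing bounds of Ref. [19]. The limit on the imaginary part has since become considerably stronger, but a $b$–$d$ mixing of about $0.003$ would remove that part altogether.

### 3.4 Electroweak precision observables

For left- and right-handed fermions, Eq. (18) gives the following values of $\Delta g_\psi/\delta$:

| | $e$ | $\mu$ | $\tau$ | $u,c$ | $d,s$ | $b$ |
|---|---|---|---|---|---|---|
| $L$ | $-0.716$ | $-0.966$ | $-0.216$ | $0.394$ | $-0.322$ | $-0.155$ |
| $R$ | $0.034$ | $-1.216$ | $-0.466$ | $0.144$ | $-0.072$ | $-0.405$ |

For $(\nu_e,\nu_\mu,\nu_\tau)$ the values are $(0,-0.25,0.5)$. We insert these into

$$\Gamma_f\propto g_L^2+g_R^2,\qquad A_f=\frac{g_L^2-g_R^2}{g_L^2+g_R^2},\qquad A_{FB}^f=\frac34A_eA_f,\qquad\sigma_{\rm had}\propto\frac{\Gamma_e\Gamma_{\rm had}}{\Gamma_Z^2}$$

to obtain Table 3.

| Observable $O$ | Measured | SM | $dO/d\delta$ | SM pull | ATFHMeg pull |
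|---|---|---|---|---|---|
| $M_W$/GeV | 80.361(8) | 80.356(6) | 57.5 | −0.5 | 1.5 |
| $\Gamma_Z$/GeV | 2.4955(23) | 2.4941 | 2.51 | −0.6 | −0.2 |
| $\sigma_{\rm had}$/nb | 41.481(33) | 41.482 | 100 | 0.0 | 1.1 |
| $R_e$ | 20.804(50) | 20.736 | −40 | −1.4 | −1.6 |
| $R_\mu$ | 20.784(34) | 20.736 | 33 | −1.4 | −1.1 |
| $R_\tau$ | 20.764(45) | 20.781 | 42 | 0.4 | 0.7 |
| $R_b$ | 0.21629(66) | 0.21582 | −0.19 | −0.7 | −0.8 |
| $A_e$ | 0.1514(22) | 0.1468 | 2.46 | −2.1 | −1.7 |
| $A_\tau$ | 0.1439(43) | 0.1468 | 2.75 | 0.7 | 0.9 |
| $A_{FB}^\mu$ | 0.0169(13) | 0.01617 | 1.22 | −0.6 | −0.2 |
| $A_{FB}^\tau$ | 0.0188(17) | 0.01617 | 0.57 | −1.5 | −1.4 |
| $A_{FB}^b$ | 0.0996(16) | 0.1029 | 1.80 | 2.1 | 2.4 |

**Table 3.** Electroweak observables at the example point. Inputs are from Ref. [20], except for the $M_W$ average, which is the one used in Ref. [21]. A pull is prediction minus measurement, divided by the error.

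Ignoring correlations, the sum of squared pulls rises from 17 to 20. The $W$ mass is the most sensitive observable. At the 95% confidence level (CL) it requires $\delta<4.3\times10^{-4}$, or

$$g_F\,\frac{1\text{ TeV}}{M_{Z'}}<0.168. \tag{24}$$

### 3.5 Direct $Z'$ search constraints

No helicity coefficient in $e^+e^-\to\ell^+\ell^-$ exceeds $g_F^2/(4M_{Z'}^2)$, and the vector–vector operator is absent. At the example point this corresponds to a contact scale of at least 47 TeV in the LEP-2 convention. The LEP-2 limits do not exceed about 25 TeV [22].

At the LHC the $Z'$ is produced mainly from $b\bar b$, with the same quark charges as in the DTFHM. The resonant di-muon rate is proportional to $g_F^2\,BR(\mu^+\mu^-)$. At our example point it equals that of a DTFHM $Z'$ of the same mass with $g_F/M_{Z'}=0.25\text{ TeV}^{-1}$. Ref. [5] found parameter space in this range down to masses of about 1.2 TeV. Our resonance is narrower and we have not recast the search, so we do not quote a lower limit.

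Above 6 TeV the $Z'$ lies beyond the range of the ATLAS resonance search [23]. Its largest $\bar bb\bar\mu\mu$ contact coefficient is $(11.5\text{ TeV})^{-2}$, whereas di-muon tails probe such operators only at scales of a few TeV [24].

### 3.6 Combination of constraints

Eqs. (20), (23) and (24) together give

$$|C_9^\mu|\le4.85\,g_F\frac{1\text{ TeV}}{M_{Z'}}<0.82.$$

This overlaps the $1\sigma$ range of each fit in Eq. (3). Reaching the $2\sigma$ range of the more demanding fit is possible for

$$0.13\lesssim g_F\,\frac{1\text{ TeV}}{M_{Z'}}\lesssim0.17. \tag{25}$$

The example point lies in this interval. It meets the constraints considered here at least for $6\text{ TeV}<M_{Z'}<16\text{ TeV}$.

## 4 Summary

We have classified the anomaly-free $U(1)_F$ symmetries that leave the light quarks neutral, forbid their Yukawa couplings and allow those of the third family. Requiring $C_{10}^\mu=0$ makes the electron coupling axial. Excluding new chiral fermions then leaves one model that can address the NCBAs.

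Compared with the DTFHM, this model restores the tauon Yukawa coupling, protects muon flavour by a symmetry, and agrees with present $R_{K^{(*)}}$ data. Compared with $3B_3-L_e-2L_\mu$, it needs no charged right-handed neutrinos and suppresses the light quark and electron masses. It also fits Eq. (1) better for identical muon predictions.

We have not performed a global fit, and we do not claim that the ATFHM has a lower total $\chi^2$ than Plan B. It pays a few units in electroweak observables, sits near the $B_s$ mixing bound and needs a moderate cancellation in $V_{cb}$. For the larger natural class, Appendix A.2 proves that the attainable $\chi^2$ is no worse than that of Plan B.

The ATFHM makes three correlated predictions: a positive $C_{10}^e$ with almost no $C_9^e$, an upward shift of $M_W$ by roughly 15–25 MeV over the interval (25), and a $Z'$ that decays to muons ten times as often as to electrons.

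## Appendix A: The remaining natural models

Write $D=L_2-L_1$, so that Eq. (9) becomes $S=aD-a^2h$.

### A.1 No new chiral fermions

Eq. (12) has two branches. If $S=0$, then $a=0$ or $D=ah$. These solutions are third family hypercharge plus a multiple of the vector or the axial $L_e-L_\mu$ charge, respectively.

On the other branch, use $4(L_1-ah)(L_2+ah)=S^2-(D+2ah)^2$ to find

$$(a^2-1)D^2-2a(a^2+2)hD+(a^4+4a^2-8)h^2=0. \tag{26}$$

For $a=1$ this gives the ATFHM, and for $a=-1$ its image under $e\leftrightarrow\mu$. Otherwise

$$\frac Dh=\frac{a(a^2+2)+w}{a^2-1},\qquad w^2=a^4+16a^2-8. \tag{27}$$

The remaining models are therefore given by the rational points of this genus one curve.

There are infinitely many such points. On the elliptic curve $y^2=x^3+16x^2-8x$, doubling sends $x$ to $[(x^2+8)/2y]^2$. The double of $(1,3)$ has $x=9/4$, which is not an integer. By the Nagell–Lutz theorem, $(1,3)$ has infinite order. Each non-zero even multiple has a square $x$ and so gives a rational point $(a,w)=(\sqrt x,\,y/\sqrt x)$. The condition $C_{10}^\mu=0$ is thus essential to the uniqueness in §2.1.

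### A.2 Three right-handed neutrinos and the Plan B limit

Take three singlets with $\nu_3=L_3+h$, so that the tauon neutrino also has a Yukawa coupling. The first line of Eq. (10) gives $\nu_1=L_1-bh$ and $\nu_2=L_2+bh$ for some rational $b$. The second line reduces to

$$S\left[(a-b)D-(a^2+b^2-2)h\right]=0. \tag{28}$$

Together with Eqs. (8) and (9), this is the general solution in this case.

Now consider a Plan B assignment, Eq. (4), which has $q=1$, $h=0$ and $L_i=e_i=\nu_i\equiv L_i^0$. Suppose first that the $L_i^0$ are distinct and that $a_0\equiv S^0/D^0$ obeys $a_0^2\ne1$. For small rational $t\neq0$, set

$$q=1,\quad a=a_0,\quad b=a_0-t,\quad D=D^0,\quad h=\frac{tD^0}{a_0^2+b^2-2},\quad S=S^0-a_0^2h. \tag{29}$$

These values solve Eqs. (9) and (28) with $h\neq0$. As $t\to0$, every charge tends to its Plan B value.

For small $t$, only the third-family charged-fermion Yukawa couplings are allowed:

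- The other quark Yukawa operators have charges $\pm h$, $q$ or $-q\pm h$, all non-zero.
- The electron and muon operators have charges $(1\pm a_0)h\neq0$.
- The off-diagonal lepton operators have charges close to $L_j^0-L_i^0\neq0$.

The Plan B assignments that we excluded are limits of those we included. Hence *every Plan B assignment is a limit of anomaly-free assignments whose only renormalisable charged-fermion Yukawa couplings are those of the top, bottom and tauon.*

At fixed $g_F$, $M_{Z'}$ and mixing matrices, the Wilson coefficients in Eq. (16) are polynomials in the charges. Any $\chi^2$ that is continuous in these coefficients therefore has an infimum over natural models no greater than its Plan B value. With kinetic mixing held fixed, the same argument covers the model of Ref. [7].

The price is large integer charges. Taking $t=-1$ for $3B_3-L_e-2L_\mu$ and rescaling by 46 gives

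$$q=46,\quad h=2,\quad L=(-55,-101,18),\quad e=(-49,-107,16),\quad\nu=(-63,-93,20).$$

By comparison, the largest coprime integer charge in the ATFHM has magnitude 12.
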